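\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Nat}{{\rm Nat}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\sVec}{{\rm sVec}}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
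\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{{\bf 1}}
\newcommand{\QQ}{\langle Q\rangle}

\begin{document}

\title[Near-group categories and finite fields]{On finite near-group tensor categories with a projective non-invertible simple object}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\D$ be a finite tensor category over $\CC$ with exactly one non-invertible simple object $Q$, and assume that $Q$ is projective. We show that $\D$ has integer Frobenius-Perron dimension if and only if it is the $\FF^\times$-equivariantization of a category graded by the additive group of a finite field $\FF$, whose trivial component is pointed and whose other components are equivalent to $\Vect$, with $\FF^\times$ acting in a compatible way. In the remaining case we show that the invertible objects form an abelian group, and that the dimension of the pointed part of $\D$ divides the multiplicity of $Q$ in $Q\ot Q$. No semisimplicity, unitarity, pivotal structure or fiber functor is assumed. In particular, we obtain strong restrictions on the fusion rules in a question of Entova-Aizenbud and Sebbag, and Izumi's list of integral near-group fusion rules without his unitarity hypothesis. We construct non-semisimple examples for every finite field of odd order.
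\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

After the pointed categories, the simplest finite tensor categories are those with a single non-invertible simple object $Q$. The semisimple ones are the {\em near-group} fusion categories. Following \cite{ES}, we call a finite tensor category $\D$ with this property an {\em almost semisimple generalized near-group category} if $Q$ is projective. Its Grothendieck ring is determined by its {\em type} $(G,r,d)$. Here $G$ is the group of invertible objects, $r$ is the multiplicity of $Q$ in $Q\ot Q$, and $d$ is the Frobenius-Perron dimension of the projective cover of $\be$. The number $q:=\FPdim(Q)$ satisfies $q^2=rq+|G|d$.

In the semisimple case ($d=1$) much is known. The categories with $r=0$ were classified by Tambara and Yamagami \cite{TY}, the symmetric ones go back to Seitz \cite{Se}, and the case $r=|G|-1$ was treated in \cite{Si,EGO}. For {\em unitary} categories with $r>0$, Izumi \cite{Iz} used Cuntz algebras to prove that there are only three possibilities: $G$ is the multiplicative group of a finite field and $r=|G|-1$; $G$ is an extra-special $2$-group; or $q$ is irrational, $G$ is abelian and $|G|$ divides $r$. For the last case see also \cite{EG} and the appendix by Nikshych and Ostrik to \cite{O}.

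Much less is known without semisimplicity. Entova-Aizenbud and Sebbag \cite{ES} ask which triplets $(G,r,d)$ occur. They study the categories $\D$ which admit a fiber functor, and show for these that $q$ divides $|G|d$ and that $|G|d$ divides $q^2$. When the fiber functor satisfies a further condition, called flip compatibility, they show that $\D$ is an extension of a fusion category by its pointed part. They also construct non-semisimple examples with $r=0$ from Taft algebras.

The aim of this paper is to determine the structure of these categories with no hypothesis of this kind. We attach to $\D$ a commutative algebra $A$ in its Drinfeld center, of dimension $1+q^2/(|G|d)$. First we show in Proposition \ref{dichotomy} that this dimension leaves only two possibilities for the underlying object of $A$. Then we show in Theorem \ref{doubly} that if $\FPdim(\D)$ is an integer, $A$ centralizes itself and is the algebra of functions on a set with a doubly transitive group action. Finally, we identify this group with the affine group of a finite field. This leads to our main result.

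Let $\FF$ be a finite field. By an {\em $\FF$-category} we mean a finite tensor category $\E=\oplus_{x\in\FF}\,\E_x$, graded by the additive group of $\FF$, together with an action of $\FF^\times$ by tensor autoequivalences, such that:
\begin{itemize}
\item $\E_0$ is pointed, and $\FF^\times$ fixes the class of each of its simple objects;
\item $\E_x\cong\Vect$ as abelian categories for every $x\ne 0$;
\item $k(\E_x)=\E_{kx}$ for all $k\in\FF^\times$ and $x\in\FF$.
\end{itemize}

\begin{theorem}\label{main}
The almost semisimple generalized near-group categories of integer Frobenius-Perron dimension are precisely the equivariantizations $\E^{\FF^\times}$, where $\FF$ is a finite field and $\E$ is an $\FF$-category with $\FPdim(\E)>2$.
\end{theorem}

For the question of \cite{ES} we obtain the following.

\begin{theorem}\label{types}
Let $\D$ be an almost semisimple generalized near-group category of type $(G,r,d)$. Then exactly one of the following holds:
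\begin{enumerate}
\item $r=0$, and $G$ is abelian.
\item $r>0$, $q$ is irrational, $G$ is abelian, and $|G|d$ divides $r$.
\item $r>0$, and there are integers $s\ge 2$, $t\ge 1$ such that $s+1$ is a prime power,
$$q=st,\qquad r=(s-1)t,\qquad |G|d=st^2,$$
and $G$ has a central cyclic subgroup of order $s$ with abelian quotient.
\end{enumerate}
Moreover, for every odd prime power $s+1$, case (3) occurs for the representation category of a non-semisimple Hopf algebra.
\end{theorem}

In particular, a non-semisimple $\D$ for which $q$ is a prime number has $r=0$ (Corollary \ref{prime}). For fusion categories we deduce that Izumi's list of integral near-group fusion rules is complete also without unitarity (Theorem \ref{fusion}). The parameters $s,t$ are those of \cite{Iz}.

The paper is organized as follows. Section \ref{prelim} contains preliminaries on finite tensor categories, their centers and equivariantizations. In Section \ref{algebra} we construct the algebra $A$, and in Section \ref{group} the doubly transitive group. The construction of both applies even when the remaining simple objects are not invertible. Section \ref{proofs} contains the proofs of Theorems \ref{main} and \ref{types}, except for the examples. In Section \ref{semisimple} we treat fusion categories, and in Section \ref{examples} we construct the examples.

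\begin{remark}
Theorem \ref{types} is not a complete list of the triplets that occur. We do not know whether case (2) occurs for a non-semisimple category. In case (3) we do not determine all possible $G$ and $d$ for a given $s$, and we do not treat the existence of non-semisimple examples with $s+1$ even.
\end{remark}

\section{Preliminaries}\label{prelim}

We work over $\CC$, suppress associativity and unit constraints, and use the terminology of \cite{EGNO}. Tensor subcategories are full and closed under subquotients and duals. A finite tensor category is {\em pointed} if all its simple objects are invertible. The projective cover of a simple object $V$ is denoted by $P(V)$.

\subsection{Finite tensor categories}\label{ftc}

A tensor functor $\A\to\B$ is {\em surjective} if every object of $\B$ is a subquotient of an object in its image. We use the following facts about finite tensor categories.
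\begin{enumerate}
\item A surjective tensor functor $\A\to\B$ maps projective objects to projective objects \cite[Theorem 2.5]{EO}. Its right adjoint $J$ satisfies $\FPdim(J(\be))=\FPdim(\A)/\FPdim(\B)$ \cite[Lemma 6.2.4]{EGNO}.
\item The dual of $\A$ with respect to an exact indecomposable module category is a finite tensor category of dimension $\FPdim(\A)$. The functor dual to the embedding of a tensor subcategory is surjective \cite[Corollary 3.43, Theorem 3.46]{EO}.
\end{enumerate}

\subsection{Centers}\label{centers}

Let $\D$ be a finite tensor category. An object of the center $\Z(\D)$ is an object $X\in\D$ with a half-braiding $\sigma^X_Z:X\ot Z\to Z\ot X$, $Z\in\D$. We use the same letter for an object of $\Z(\D)$ and its underlying object. Two objects of $\Z(\D)$ {\em centralize} each other if their squared braiding is the identity. The objects which centralize a given tensor subcategory form a tensor subcategory.

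For a tensor subcategory $\C\subset\D$, the {\em relative center} $\Z_\C(\D)$ consists of the objects of $\D$ with a half-braiding defined for $Z\in\C$ only. It is the dual of $\C\boxtimes\D^{\rm op}$ with respect to the exact indecomposable module category $\D$. By \ref{ftc}(2), it is a finite tensor category of dimension $\FPdim(\C)\FPdim(\D)$, and the forgetful functor $\Z(\D)\to\Z_\C(\D)$ is surjective.

Let $L\in\Z(\D)$ be the image of $\be$ under the right adjoint of the forgetful functor $\Z(\D)\to\D$, and let $\varepsilon:L\to\be$ be the counit, which is a morphism in $\D$. Then $L$ is a commutative algebra in $\Z(\D)$, whose multiplication $m$ is determined by $\varepsilon m=\varepsilon\ot\varepsilon$ \cite[Proposition 8.8.8]{EGNO}. The morphisms
$$a_Z:=(\id_Z\ot\varepsilon)\sigma^L_Z:L\ot Z\to Z,\qquad Z\in\D,$$
define an action of $L$, and satisfy
\begin{equation}\label{hexagon}
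a_{X\ot Z}=(\id_X\ot a_Z)(\sigma^L_X\ot\id_Z).
\end{equation}
The object $L$ is the end of the functor $(Z,Z')\mapsto Z\ot Z'^*$ (see \cite{BV,Sh}). Equivalently, for all $V,X\in\D$ the map
\begin{equation}\label{end}
\Hom_\D(V,X\ot L)\to\Nat(V\ot-,X\ot-),\quad f\mapsto(\id_X\ot a)(f\ot\id),
\end{equation}
is a bijection. In particular, $\Hom_\D(\be,L)=\End(\Id_\D)$ as algebras.

\subsection{Tannakian subcategories}\label{tannakian}

By Deligne's theorem \cite{De}, a finite symmetric tensor category admits a symmetric tensor functor to $\sVec$. If all its objects are mapped to purely even spaces, then it is equivalent to $\Rep(\GG)$ for a finite group $\GG$.

Let $F$ be a surjective central functor from $\Rep(\GG)$ to a fusion category, and let $B$ be the value of its right adjoint at $\be$. Then $B\cong\Fun(\GG/K)$ as an algebra, for some subgroup $K$. The target of $F$ is equivalent to $\Rep(K)$ in such a way that $F$ becomes the restriction functor \cite[Example 3.3, Lemma 3.5]{DMNO}.

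Suppose that $\Z(\D)$ contains a Tannakian subcategory $\Rep(K)$ on which the forgetful functor to $\D$ is fully faithful, and let $O:=\Fun(K)$ be its regular algebra. Then the category $\E$ of $O$-modules in $\D$ is a finite tensor category with an action of $K$, and $\D\cong\E^K$ \cite[Section 4.2]{DGNO}. Moreover, $\Z(\E)$ is equivalent to the category of local $O$-modules in $\Z(\D)$, compatibly with the forgetful functors \cite[Corollary 4.5]{Sc}. Recall also that $\FPdim(\E^K)=|K|\FPdim(\E)$. The use of Tannakian subcategories of the center to recognize equivariantizations and gradings goes back to \cite{ENO1}.

\subsection{Extensions by one simple object}\label{setup}

{\bf From now on}, $\D$ is a finite tensor category and $Q\in\D$ is a non-invertible simple projective object, such that the objects with no composition factor $Q$ form a tensor subcategory $\C$. Since $Q$ is also injective, we have $\D=\C\oplus\QQ$, where $\QQ\cong\Vect$ consists of the multiples of $Q$. The almost semisimple generalized near-group categories are exactly those for which $\C$ is pointed. Set
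$$q:=\FPdim(Q),\qquad N:=\FPdim(\C),\qquad r:=[Q\ot Q:Q].$$
Thus $\FPdim(\D)=N+q^2$, and $N=|G|d$ if $\C$ is pointed. The next lemma is contained in \cite[Section 3]{ES} for pointed $\C$.

\begin{lemma}\label{basic}
The following hold:
\begin{enumerate}
\item For $V\in\C$, both $V\ot Q$ and $Q\ot V$ are direct sums of $\FPdim(V)$ copies of $Q$. In particular, $\C$ is integral.
\item For simple $V\in\C$, the object $P(V)$ occurs as a summand of $Q\ot Q$ with multiplicity $\FPdim(V)$. Hence $q^2=rq+N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rigidity, there are no nonzero morphisms from $V\ot Q$ or $Q\ot V$ to objects of $\C$. So these objects are multiples of $Q$, which proves (1). The dual of $Q$ is simple and not in $\C$, hence it is isomorphic to $Q$. The object $Q\ot Q$ is projective, and $\Hom(Q\ot Q,V)\cong\Hom(Q,V\ot Q^*)$ has dimension $\FPdim(V)$. This proves (2).
\end{proof}

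It follows that $\FPdim(\D)$ is an integer if and only if $r=0$ or $q\in\ZZ$.

\section{The algebra $A$}\label{algebra}

Retain the notation of \ref{centers} and \ref{setup}. Call a natural transformation $\alpha:V\ot-\to X\ot-$ {\em $\C$-linear} if
$$\alpha_{Z\ot U}=\alpha_Z\ot\id_U\quad\text{for all }Z\in\D,\ U\in\C.$$
Let $A\subset L$ be the largest subobject in $\D$ on which the action $a$ is $\C$-linear. By rigidity, a morphism $V\to X\ot L$ factors through $X\ot A$ if and only if the corresponding transformation (\ref{end}) is $\C$-linear. For fusion categories, $A$ is the subalgebra attached to $\C$ in \cite[Theorem 4.10]{DMNO}.

\begin{lemma}\label{adj}
The following hold:
\begin{enumerate}
\item $A$ is a subalgebra of $L$ in $\Z(\D)$.
\item For $X,X'\in\Z(\D)$, the map $f\mapsto(\id_{X'}\ot\varepsilon)f$ is a bijection
$$\Hom_{\Z(\D)}(X,X'\ot A)\xrightarrow{\cong}\Hom_{\Z_\C(\D)}(X,X').$$
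\item $\FPdim(A)=1+q^2/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{hexagon}), the restriction of $\sigma^L_X$ to $A\ot X$ corresponds under (\ref{end}) to the transformation $Z\mapsto a_{X\ot Z}$, restricted to $A$. This transformation is $\C$-linear. Hence $\sigma^L_X$ maps $A\ot X$ into $X\ot A$, and it does so isomorphically since the two objects have the same dimension. So $A$ is a subobject of $L$ in $\Z(\D)$. It is a subalgebra, since the identity is $\C$-linear and $\C$-linear transformations are closed under composition.

(2) By rigidity we may assume that $X'=\be$. Morphisms $f:X\to L$ in $\Z(\D)$ correspond bijectively to morphisms $g=\varepsilon f:X\to\be$ in $\D$. The transformation attached to $f$ is $Z\mapsto(\id_Z\ot g)\sigma^X_Z$. It is $\C$-linear if and only if $(\id_U\ot g)\sigma^X_U=g\ot\id_U$ for all $U\in\C$, that is, if and only if $g$ is a morphism in $\Z_\C(\D)$.

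(3) By (2), $A$ is the value at $\be$ of the right adjoint of the surjective functor $\Z(\D)\to\Z_\C(\D)$. By \ref{ftc}(1), $\FPdim(A)=\FPdim(\D)/\FPdim(\C)$.
\end{proof}

For $Z\in\D$, let $\pr_Z\in\End(Z)$ be the projection onto the summand lying in $\C$. By Lemma \ref{basic}(1), for $U\in\C$ we have
\begin{equation}\label{pr}
\pr_{Z\ot U}=\pr_Z\ot\id_U,\qquad\pr_{U\ot Z}=\id_U\ot\pr_Z.
\end{equation}
So $\pr$ is $\C$-linear, and it defines an idempotent $e\in\Hom_\D(\be,A)$.

\begin{lemma}\label{split}
We have $A=\be\oplus Y$ in $\D$, where the inclusion of $\be$ is $e$ and the projection onto $\be$ is $\varepsilon$. For $V\in\D$, the space $\Hom_\D(V,Y)$ is the space of $\C$-linear transformations $V\ot Z\to Z$ defined for $Z\in\QQ$. In particular, $\dim\Hom_\D(\be,Y)=1$.
\end{lemma}

\begin{proof}
Both $\C$ and $\QQ$ are stable under tensoring with $\C$. So a $\C$-linear transformation $\alpha:V\ot-\to\Id$ is a pair of such transformations, one on $\C$ and one on $\QQ$. The first is given by $\alpha_U=\alpha_\be\ot\id_U$, with $\alpha_\be:V\to\be$ arbitrary. Since $a_\be=\varepsilon$, this gives the decomposition. The natural endomorphisms of the identity functor of $\QQ$ are the scalars, and they are all $\C$-linear.
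\end{proof}

\begin{lemma}\label{etale}
The following hold:
\begin{enumerate}
\item $A$ centralizes every $X\in\Z(\D)$ whose underlying object is in $\C$.
\item $A$ is separable: there is $p:\be\to A\ot A$ in $\Z(\D)$ such that $mp$ is the unit of $A$ and $(m\ot\id)(\id\ot p)=(\id\ot m)(p\ot\id)$.
\item $\dim\Hom_{\Z(\D)}(\be,A\ot A)\le 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $X\in\C$, we have $a_X=\varepsilon\ot\id_X$ on $A\ot X$. Hence
$$(\id_X\ot\varepsilon)\,\sigma^A_X\,\sigma^X_A=(\varepsilon\ot\id_X)\,\sigma^X_A=\id_X\ot\varepsilon,$$
where the last step is the naturality of $\sigma^X$. By Lemma \ref{adj}(2), $\sigma^A_X\sigma^X_A=\id$.

(2) By (\ref{hexagon}) and (\ref{pr}), $\sigma^A_U(e\ot\id_U)=\id_U\ot e$ for $U\in\C$. Thus $e$ is a morphism in $\Z_\C(\D)$, and Lemma \ref{adj}(2) gives $p$ with $(\id\ot\varepsilon)p=e$. We have $\varepsilon mp=\varepsilon e=\id_\be$, so $mp$ is the unit.

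Next, $m(\id\ot e)=e\varepsilon$, since both sides act as $\varepsilon\ot\id$ on $\C$ and as zero on $\QQ$. Therefore $(m\ot\id)(\id\ot p)$ and $(\id\ot m)(p\ot\id)$ have the same composition $e\varepsilon$ with $\id\ot\varepsilon$. They are equal by Lemma \ref{adj}(2).

(3) By Lemma \ref{adj}(2) this space embeds in $\Hom_\D(\be,A)$, which has dimension $2$ by Lemma \ref{split}.
\end{proof}

\begin{proposition}\label{dichotomy}
The following hold:
\begin{enumerate}
\item If $q$ is irrational, then $N$ divides $r$ and $Y\cong\be\oplus Q^{\oplus r/N}$.
\item If $\FPdim(\D)$ is an integer, then $s:=q^2/N$ is an integer and $Y\in\C$. If moreover $r>0$, then $s\ge 2$, and for the positive integer $t:=q-r$ we have $q=st$, $r=(s-1)t$ and $N=st^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=Y_0\oplus Q^{\oplus j}$ with $Y_0\in\C$. By Lemma \ref{split}, $\be\subset Y_0$, so $y:=\FPdim(Y_0)$ is a positive integer. By Lemmas \ref{adj}(3) and \ref{basic}(2),
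\begin{equation}\label{count}
y+jq=\frac{q^2}{N}=1+\frac{r}{N}\,q.
\end{equation}
If $q$ is irrational, then $y=1$ and $j=r/N$. This proves (1).

If $r=0$, then $s=1$, so $j=0$. If $r>0$ and $\FPdim(\D)\in\ZZ$, then $q\in\ZZ$, and $s$ is an integer greater than $1$ by (\ref{count}). We have $N=qt$, so $q=st$. In particular $s\le q$. Now $y+jq=s$ and $y\ge 1$ force $j=0$.
\end{proof}

\begin{lemma}\label{commutator}
Assume that $\C$ is pointed. Then
$$\Gamma:=\{g\in G\mid\Hom_\D(g,Y)\ne 0\}$$
is a normal subgroup of $G$, and $G/\Gamma$ is abelian.
\end{lemma}

\begin{proof}
The right $\C$-module category $\QQ\cong\Vect$ is given by a fiber functor $\omega$ on $\C$. Its module autoequivalences, up to isomorphism, form the group $\Lambda$ of tensor automorphisms of $\omega$. This is the group of grouplike elements of a finite dimensional Hopf algebra, so it is finite. An element of $\Lambda$ which is trivial on the invertible objects is unipotent, since $\C$ is pointed, and hence it is trivial. So $\Lambda$ embeds in $\Hom(G,\CC^\times)$, and is abelian. By Lemma \ref{split}, $\Gamma$ is the kernel of the homomorphism $G\to\Lambda$, $g\mapsto g\ot-$.
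\end{proof}

\section{The doubly transitive group}\label{group}

In this section we assume that $\FPdim(\D)$ is an integer, and we keep the notation $s=q^2/N$. Let $\T\subset\Z(\D)$ be the tensor subcategory generated by $A$.

\begin{theorem}\label{doubly}
There is a faithful doubly transitive action of a finite group $\GG$ on a set $\Omega$ with $s+1$ elements, and a braided equivalence $\T\cong\Rep(\GG)$ which takes $A$ to the algebra $\Fun(\Omega)$. The forgetful functor maps $\T$ into $\C$.
\end{theorem}

\begin{proof}
The objects of $\Z(\D)$ lying over $\C$ form a tensor subcategory. By Proposition \ref{dichotomy}(2) it contains $A$, and by Lemma \ref{etale}(1) it is centralized by $A$. So it contains $\T$ and is centralized by $\T$. Hence $\T$ is symmetric.

Let $\Phi:\T\to\sVec$ be a symmetric tensor functor (see \ref{tannakian}). Then $\Phi(A)$ is a supercommutative superalgebra, and by Lemma \ref{etale}(2) it is semisimple as an ordinary algebra. Its odd elements generate a nilpotent ideal, so they vanish. Thus $\Phi(A)=\Fun(\Omega)$ for a set $\Omega$ with $\FPdim(A)=s+1$ elements. Since $A$ generates $\T$, all objects of $\T$ are even. So $\T\cong\Rep(\GG)$ for a finite group $\GG$, which acts faithfully on $\Omega$. By Lemma \ref{etale}(3), $\GG$ has at most two orbits on $\Omega\times\Omega$. Since $|\Omega|\ge 2$, these are the diagonal and its complement.
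\end{proof}

\begin{proposition}\label{affine}
Assume that $\C$ is pointed. Then there is a field $\FF$ with $s+1$ elements such that $\GG=\FF\rtimes\FF^\times$, acting on $\Omega=\FF$ by affine transformations. The forgetful functor $\T\to\D$ is the composition of the restriction $\Rep(\GG)\to\Rep(\FF^\times)$ with an embedding of $\Rep(\FF^\times)$ as a tensor subcategory of $\C$. Under this embedding, $Y$ is the regular representation.
\end{proposition}

\begin{proof}
The subquotients of the images of the objects of $\T$ form a tensor subcategory of $\C$. By \ref{ftc}(1) its unit object is projective, so it is a fusion category. Let $B$ be the largest subobject of $L$ which belongs to $\T$. It is a subalgebra of $L$ containing $A$, and it is the value at $\be$ of the right adjoint of the forgetful functor $\T\to\D$. By \ref{tannakian}, there is a subgroup $K\subset\GG$ such that $B=\Fun(\GG/K)$, and the forgetful functor is the restriction to $K$ followed by an embedding $\Rep(K)\subset\C$. Since $\C$ is pointed, $K$ is abelian.

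The algebra homomorphism $\varepsilon:A\to\be$ is the evaluation at a $K$-fixed point $o\in\Omega$. By Lemma \ref{split}, $\Fun(\Omega)^K=\Hom_\D(\be,A)$ has dimension $2$. So $K$ is transitive on $\Omega\setminus\{o\}$, the idempotent $e$ is the characteristic function of $o$, and $Y=\Fun(\Omega\setminus\{o\})$. A faithful transitive action of an abelian group is free. Hence $|K|=s$, and $Y$ is the regular representation of $K$.

The inclusion $A\subset B$ is the pullback along a $\GG$-equivariant surjection $\pi:\GG/K\to\Omega$. The idempotent $1-e$ is primitive in the algebra
$$\Hom_\D(\be,L)=\End(\Id_\D)=\End(\Id_\C)\times\CC,$$
hence also in its subalgebra $\Hom_\D(\be,B)=\Fun(\GG/K)^K$. There it is the characteristic function of $\pi^{-1}(\Omega\setminus\{o\})$. So this set is a single $K$-orbit, and it has at most $s$ elements. The fibers of $\pi$ have equal size, so $\pi$ is bijective. Therefore $K$ is the stabilizer of $o$, and $\GG$ is sharply doubly transitive.

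The rest is classical. By Frobenius' theorem, $\GG$ has a regular normal subgroup $\FF$. The group $K$ is transitive on its nontrivial elements, so $\FF$ is an elementary abelian $p$-group and an irreducible $K$-module. Since $K$ is abelian, Schur's lemma shows that $K$ spans a field of endomorphisms of $\FF$, over which $\FF$ has dimension $1$. Since $|K|=|\FF|-1$, the group $K$ is the multiplicative group of this field.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{types}}\label{proofs}

\subsection{The proof of Theorem \ref{main}}

Assume that $\C$ is pointed and that $\FPdim(\D)$ is an integer. Retain the notation of Proposition \ref{affine}, and set $K:=\FF^\times$.

Regard $\Rep(K)$ as the subcategory $\Rep(\GG/\FF)$ of $\T$, and let $O$ be its regular algebra. By Proposition \ref{affine}, the forgetful functor is fully faithful on this subcategory. So by \ref{tannakian}, $\D\cong\E^K$, where $\E$ is the category of $O$-modules in $\D$.

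We now construct the grading on $\E$. Since $\T$ is symmetric, all $O$-modules in $\T$ are local, and they form the category $\Rep(\FF)$. We obtain a fully faithful tensor functor $\Rep(\FF)\to\Z(\E)$. It is $K$-equivariant, since $K$ acts on both sides through its action on $O$. The underlying object of any $T\in\T$ lies in $\Rep(K)\subset\D$, so the free module $T\ot O$ is a multiple of the unit object of $\E$. Therefore every character $\chi$ of $\FF$ is mapped to the unit object of $\E$, with a half-braiding given by a tensor automorphism $z_\chi$ of $\Id_\E$. The map $\chi\mapsto z_\chi$ is an injective $K$-equivariant homomorphism. The joint eigenspaces of the $z_\chi$ thus define a faithful grading
$$\E=\bigoplus_{x\in\FF}\E_x,\qquad k(\E_x)=\E_{kx}.$$

Consequently $\D=\D_0\oplus\D_1$, where $\D_0:=\E_0^K$ and $\D_1:=(\oplus_{x\ne 0}\,\E_x)^K$. Since $K$ acts simply transitively on $\FF\setminus\{0\}$, we have $\D_1\cong\E_x$ as abelian categories for every $x\ne 0$. In particular, $\D_1\ne 0$.

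If $Q$ belonged to $\D_0$, then by Lemma \ref{basic}(2) so would all indecomposable projective objects, and $\D_1$ would be zero. Hence $Q\in\D_1$, and the image of $Q$ in $\E$ has support $\FF\setminus\{0\}$. The image of an invertible object $g\in\D$ is homogeneous, say of degree $x$. Since $g\ot Q\cong Q$, the translation by $x$ preserves $\FF\setminus\{0\}$, so $x=0$. It follows that $\D_0=\C$ and $\D_1=\QQ$. Thus $\E_x\cong\Vect$ for $x\ne 0$.

Every simple object of $\E_0$ is a summand of the image of a simple object of $\C=\E_0^K$, and the latter is invertible. So the simple objects of $\E_0$ are invertible and fixed by $K$. Hence $\E$ is an $\FF$-category. Finally, $\FPdim(\E)=(N+q^2)/s=(s+1)q^2/s^2$. This is at least $s+1$, since the image of $Q$ in $\E$ has $s$ nonzero summands, and it equals $2q^2$ if $s=1$. In all cases it exceeds $2$.

Conversely, let $\E$ be an $\FF$-category, and set $K:=\FF^\times$ and $s:=|K|$. Since $K$ is cyclic and fixes the simple objects of $\E_0$, each of them admits an equivariant structure, and every simple object of $\E_0^K$ is obtained in this way. So $\E_0^K$ is pointed. The complementary summand of $\E^K$ is equivalent to $\Vect$, so it is generated by a simple projective object $Q$. The components of a faithful grading have equal dimensions, so the simple object of $\E_x$, $x\ne 0$, has dimension $t:=\FPdim(\E_0)^{1/2}$. Hence $\FPdim(Q)=st$. This exceeds $1$ because $\FPdim(\E)=(s+1)t^2>2$. Finally, $t^2$ is an integer because $\E_0$ is pointed, so $\FPdim(\E^K)=s(s+1)t^2$ is an integer. \qed

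\subsection{The proof of Theorem \ref{types}}

If $r=0$ then $Y=\be$ by (\ref{count}). If $q$ is irrational then $N=|G|d$ divides $r$ and $Y=\be\oplus Q^{\oplus r/N}$, by Proposition \ref{dichotomy}(1). In both cases the group $\Gamma$ of Lemma \ref{commutator} is trivial, so $G$ is abelian.

In the remaining case $r>0$ and $q\in\ZZ$. The formulas for $q$, $r$ and $|G|d$ are those of Proposition \ref{dichotomy}(2). By Proposition \ref{affine}, $s+1$ is a prime power, and $\Gamma$ is the group of invertible objects of $\Rep(\FF^\times)\subset\C$. So $\Gamma$ is cyclic of order $s$. Its elements lift to $\Z(\D)$, so it is central in $G$. The quotient $G/\Gamma$ is abelian by Lemma \ref{commutator}. The last assertion of the theorem is Proposition \ref{hopf} below. \qed

\begin{corollary}\label{prime}
Let $\D$ be an almost semisimple generalized near-group category which is not semisimple. If $q$ is a prime number, then $r=0$. Thus $\D$ is a $\ZZ/2\ZZ$-extension of a pointed category of dimension $q^2$.
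\end{corollary}

\begin{proof}
If $r>0$, then $q=st$ with $s\ge 2$, so $t=1$. Then $\FPdim(\E_0)=1$, so $\E$ and $\D=\E^{\FF^\times}$ are semisimple.
\end{proof}

\section{Near-group fusion categories}\label{semisimple}

The following theorem was proved in \cite{Iz} for unitary categories. All the pairs $(G,r)$ in it occur (see \cite{Se,Iz}).

\begin{theorem}\label{fusion}
Let $\D$ be a near-group fusion category with $r>0$ and $q\in\ZZ$. Then one of the following holds:
\begin{enumerate}
\item $G$ is cyclic, $|G|+1$ is a prime power, and $r=|G|-1$.
\item $G$ is an extra-special group of order $2^{2n+1}$, $n\ge 1$, and $r=2^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\D=\E^K$ as in Theorem \ref{main}, where $K=\FF^\times$ has order $s\ge 2$, and let $p$ be the characteristic of $\FF$. If $t=1$, then $G=\Gamma$ and (1) holds. So assume that $t>1$.

The pointed fusion category $\E_0$ has a module category of rank $1$. So $\E_0\cong\Vect_M$, where $M=G/\Gamma$ is an abelian group of order $t^2$. The simple objects of $\Z(\E_0)$ form the group $T=M\oplus\widehat M$, with its standard non-degenerate quadratic form. Let $S:=\widehat M\subset T$, so that $S^\perp=S$.

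The crossed product $\E\rtimes K$ is an extension of $\E_0$ by $\GG=\FF\rtimes K$. By \cite[Theorems 1.1 and 6.1]{ENO2}, it defines an action of $\GG$ on $T$ by isometries. Here an element of $\GG$ relates $Z$ to $Z'$ if $Z\ot-$ and $-\ot Z'$ are isomorphic as bimodule endofunctors of the corresponding component. We need two properties of this action.

First, $xS\cap S=0$ for every nonzero $x\in\FF$. Indeed, for $\chi\in S$ the functor $\chi\ot-$ is the identity of $\E_x$, with its left module structure twisted by $\chi$. For $\chi'\in S$ the functor $-\ot\chi'$ has the untwisted left module structure. Since $\E_x\cong\Vect$, an isomorphism between these functors is a scalar, which forces $\chi=1$.

Second, let $k$ be a generator of $K$. It acts on $\Vect_M$ as the identity functor, with tensor structure given by a $2$-cocycle $\psi$. Set $\beta(g,h):=\psi(g,h)/\psi(h,g)$. Then $k-1$ vanishes on $S$ and maps $T$ into $S$, and the induced map $M=T/S\to S=\widehat M$ is given by $\beta^{\pm 1}$. In particular, $(k-1)^2=0$ on $T$.

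Let $\ell$ be a prime dividing $|T|$, and let $T_\ell$ be the $\ell$-primary part of $T$. By the first property, $\FF$ acts nontrivially on $T_\ell$. Every normal subgroup of $\GG$ which meets $K$ nontrivially contains $\FF$, so $K$ acts faithfully on $T_\ell$. Since $k$ is unipotent, $s$ is a power of $\ell$. It follows that $T$ is an $\ell$-group and that $\ell\ne p$.

We therefore have an orthogonal decomposition $T=T^\FF\oplus T'$, where $T'=[T,\FF]\ne 0$. Moreover,
$$T'\ot\ZZ_\ell[\mu_p]=\bigoplus_{\chi\ne 1}T_\chi,$$
where $\chi$ runs over the nontrivial characters of $\FF$, and $K$ permutes the summands simply transitively. For $v\in T_\chi$ we have $v-2kv+k^2v=0$. If $s\ge 3$, the three terms lie in different summands, so $T'=0$, a contradiction. Hence $s=2$. The same equation now gives $2T'=0$, and $S':=(k-1)T'$ has order $|T'|^{1/2}$.

Since $S'\subset S$ is isotropic, $S'^\perp=T^\FF\oplus S'$. So $S=(S\cap T^\FF)\oplus S'$. By the first property $S\cap T^\FF=0$, so $S=S'$ and $T=T'$. Thus $M$ is an elementary abelian $2$-group, and $\beta$ is non-degenerate. Finally, $G$ is the group of invertible objects of $\Vect_M^K$. It is a central extension of $M$ by $\Gamma\cong\ZZ/2\ZZ$, whose commutator pairing is $\beta$. So $G$ is extra-special. Writing $|M|=2^{2n}$, we get $r=t=2^n$.
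\end{proof}

\section{Examples}\label{examples}

Let $\FF$ be a field of odd order $s+1$, let $\gamma$ be a generator of $\FF^\times$, and let $\xi\in\CC$ be a primitive $2s$-th root of unity. Define $\mu:\FF\to\CC$ by $\mu(0)=0$ and $\mu(\gamma^j)=\xi^{2j}$. Then $\mu$ is injective, and $\mu(\gamma b)=\xi^2\mu(b)$ for all $b\in\FF$.

For $x\in\FF$, let $R_x$ be the Clifford algebra with pairwise anticommuting generators $z_b$, $b\in\FF$, such that
$$z_b^2=\mu(b)-\mu(b-x).$$
Let $R:=\prod_{x\in\FF}R_x$, and let $1_x\in R$ be the unit of $R_x$. We also write $z_b\in R$ for the element whose components are the generators $z_b$. The formulas
$$g\,1_x\,g^{-1}=1_{\gamma x},\qquad g\,z_b\,g^{-1}=\xi^{-1}z_{\gamma b}$$
define an action on $R$ of a cyclic group $\langle g\rangle$ of order $2s$. Set $H:=R\rtimes\langle g\rangle$. The element $u:=g^s$ has order $2$, commutes with the $1_x$, and anticommutes with the $z_b$.

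\begin{proposition}\label{hopf}
The formulas
$$\Delta(g)=g\ot g,\qquad\Delta(1_x)=\sum_{y\in\FF}1_y\ot 1_{x-y},$$
$$\Delta(z_b)=z_b\ot 1+\sum_{x\in\FF}u1_x\ot z_{b-x}$$
make $H$ a non-semisimple Hopf algebra. The category $\Rep(H)$ is an almost semisimple generalized near-group category of type
$$\left(\ZZ/2s\ZZ,\ (s-1)2^{s/2+1},\ 2^{s+1}\right),$$
with $q=st$ and $t=2^{s/2+1}$.
\end{proposition}

\begin{proof}
On the image of $1_x\ot 1_y$, the element $\Delta(z_b)$ acts as $z_b\ot 1+u\ot z_{b-x}$. These operators anticommute for distinct $b$, and the square of each is
$$\mu(b)-\mu(b-x)+\mu(b-x)-\mu(b-x-y)=\mu(b)-\mu(b-(x+y)).$$
Conjugation by $g\ot g$ takes $\Delta(1_x)$ to $\Delta(1_{\gamma x})$ and $\Delta(z_b)$ to $\xi^{-1}\Delta(z_{\gamma b})$. So $\Delta$ is an algebra homomorphism. It is coassociative, since both iterated coproducts of $z_b$ are equal to
$$z_b\ot 1\ot 1+\sum_x u1_x\ot z_{b-x}\ot 1+\sum_{x,y}u1_x\ot u1_y\ot z_{b-x-y}.$$
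The counit takes the value $1$ on $g$ and $1_0$, and vanishes on the $z_b$ and the other $1_x$. The filtration of $H$ by degree in the $z_b$ is a coalgebra filtration, whose bottom term is the Hopf algebra $\Fun(\FF)\rtimes\langle g\rangle$. So $H$ has an antipode by \cite[Lemma 5.2.10]{Mo}.

The idempotent $1_0$ is central in $H$. The algebra $1_0H$ is the crossed product of an exterior algebra on $s+1$ generators with $\langle g\rangle$. Its simple modules are the $2s$ characters of $\langle g\rangle$. They form a cyclic group under tensor product, and their projective covers have dimension $2^{s+1}$.

The group $\langle g\rangle$ permutes the $1_x$, $x\ne 0$, transitively, with stabilizer $\langle u\rangle$. So $(1-1_0)H$ is the algebra of $s\times s$ matrices over $R_1\rtimes\langle u\rangle$. The latter is the Clifford algebra on the $s+2$ anticommuting generators $z_b$, $u$. Their squares are nonzero scalars because $\mu$ is injective. Since $s+2$ is even, it is a matrix algebra of size $t=2^{s/2+1}$. Hence $H$ has exactly one more simple module, which is projective of dimension $st$. The value of $r$ follows from Lemma \ref{basic}(2).
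\end{proof}

\end{document}
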